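\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\spoly}{\mathrm{subpoly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\emptyset}{\varnothing}

\title{A Short Proof That Monadically Dependent Graph Classes\\
Have Almost Bounded Merge-Width}
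\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk recently showed that monadically
dependent graph classes have almost bounded merge-width, and that the witnessing
merge sequences can be found in time $n^{3+o(1)}$. We give a short proof of both
statements. We write the adjacency matrix, modulo $2$, as a sum of boundedly many
products of sparse matrices that are first-order definable in the graph. What
remains is a problem about small sets, and one double counting argument solves it.
The only substantial result we import is almost linear neighborhood complexity, on
which the original proof also rests. Our algorithm is deterministic and, for radius
$r$, takes time $\Oh(rn^3\log^2 n)$ on every graph.
\end{abstract}

\section{Introduction}

First-order model checking is fixed-parameter tractable on many graph classes,
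for example on all nowhere dense classes~\cite{GKS17}. The common reason is now
known to be \emph{monadic dependence}: no single first-order formula can produce
every graph from vertex-colored members of the class. Dreier, M\"ahlmann, and
Toru\'nczyk~\cite{DMT26} proved tractability on all such classes by dynamic
programming over decompositions of small \emph{merge-width}.

Merge-width was defined by Dreier and Toru\'nczyk~\cite{DT25}. They conjectured
that monadically dependent classes have \emph{almost bounded merge-width}, that
is, radius-$r$ merge-width $n^{o(1)}$ for each fixed $r$. Dreier, M\"ahlmann,
McCarty, Pilipczuk, and Toru\'nczyk~\cite{DMMPT26} showed that these classes have
almost linear neighborhood complexity, and deduced the case $r=1$. The full
conjecture, with an algorithm running in time $n^{3+o(1)}$, is the main theorem of
Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk~\cite[Theorem~1.1]{DMPT26}. We give
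a new proof of that theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $r\in\N$ and an $n$-vertex graph
$G$, computes a merge sequence for $G$ in time $\Oh(rn^3\log^2 n)$, with the
following guarantee. For every monadically dependent class $\Cc$ and every
$r\in\N$ there is a subpolynomial function $f$ such that, whenever $G\in\Cc$, the
computed sequence has radius-$r$ width at most $f(n)$. In particular, $\Cc$ has
almost bounded merge-width.
\end{theorem}

\paragraph{Discussion.}
To our knowledge, the only earlier proof is the one in~\cite{DMPT26}. Besides
neighborhood complexity, it uses Haussler's Packing Lemma~\cite{Haussler95},
Welzl's orderings~\cite{Welzl88}, a hierarchy of higher types, a closure process
with three interacting rules, and a symmetrization lemma for flips. It then
obtains a merge sequence through a conversion theorem of Drabik et
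al.~\cite{Drabik26}. The proof below needs none of these. It builds the merge
sequence directly from two short lemmas.

Several of our steps have precedents. From~\cite{DMPT26} we keep the outer loop,
which repeatedly replaces a set by a ``damper'' of half the size, and the idea of
applying neighborhood complexity to definable relations. Finding near-twins by
repeatedly classifying vertices over a sample is the method of Dreier and
Kuske~\cite{DK26}. Describing a graph by a tree of near-twins and a few
corrections underlies the signed tree models of Bonnet, Duron, Sylvester, and
Zamaraev~\cite{BDSZ24}. For monadically stable classes, passing to a sparse
structure that encodes the graph is an established
strategy~\cite{BNOS25,DGP26}. Our Lemma~\ref{lem:damping} is a relative of the
Closure Lemma of Drange et al.~\cite{Drange16}, and our last step resembles the
construction of merge sequences from weak coloring numbers in~\cite{DT25}.

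The new observation is that if each vertex is allowed $n^\eps$ corrections, then
the tree of near-twins has \emph{bounded depth}. The whole sparse description is
then first-order definable, with no stability assumption, and so it inherits
almost linear neighborhood complexity.

\section{Overview}

\paragraph{Labels.}
Suppose that each vertex $u$ carries a small set $\Lambda(u)$ of labels, and that
the adjacency of $u$ and $v$ can be read off from the labels they share. Any set
$Z$ of labels then gives one stage of a merge sequence: group the vertices by
their labels in $Z$, and declare a pair resolved if it shares a label outside $Z$.
As $Z$ shrinks, parts merge and more pairs get resolved. We have to find the
labels, and then a good order in which to remove them from $Z$.

\paragraph{Finding the labels.}
Fix $\eps>0$. Using a greedy hitting set, we map all vertices to near-twins in a
set that is $n^{\eps/2}$ times smaller, at the price of about $n^\eps$ errors per
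vertex. We repeat this inside the smaller set. After $\lceil 2/\eps\rceil$ rounds
one vertex is left. The labels of $u$ are its successive images, together with the
errors made along the way.

\paragraph{Removing the labels.}
Given a set $A$ of labels, we find a set $S$ of at most half the size such that
paths of length at most $r$ avoiding $S$ lead from any vertex to few labels of
$A$. For each of the $r$ steps of the path, we put into $S$ the labels that lead
to the most elements of $A$. Double counting shows that every other label leads to
few. In~\cite{DMPT26}, enlarging the damper changes the flip and may create new
short paths, which is why a closure process is needed there. Here the labels are
fixed in advance, so enlarging $S$ can only destroy paths.

\section{Preliminaries}

\paragraph{Notation.}
Graphs are finite and simple, and $\N=\{1,2,\ldots\}$. Throughout, $G$ is a graph
with vertex set $V$ and $n=|V|\ge3$; smaller graphs are trivial. We write $N(u)$
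for the open neighborhood of $u$. We set $\adj(u,v)=1$ if $uv$ is an edge and
$\adj(u,v)=0$ otherwise, so $\adj(u,u)=0$. For a set $R$ of vertex pairs,
$\Ball^r_R[u]$ is the set of vertices at distance at most $r$ from $u$ in the
graph $(V,R)$. A function $f$ is \emph{subpolynomial} if $f(n)/n^\delta\to0$ for
all $\delta>0$. We write $\spoly_{\bar p}(n)$ for some subpolynomial function
depending only on the parameters $\bar p$.

\paragraph{Merge-width.}
A \emph{merge sequence}~\cite{DT25} for $G$ is a sequence
$(\Pp_0,R_0),\ldots,(\Pp_m,R_m)$ with the following properties.
\begin{itemize}
\item Each $\Pp_j$ is a partition of $V$ and refines $\Pp_{j+1}$ if $j<m$. The
parts of $\Pp_0$ are singletons, and $\Pp_m=\{V\}$.
\item $R_0\subseteq\dots\subseteq R_m\subseteq\binom V2$.
\item For each $j$ and all $P,Q\in\Pp_j$, possibly equal, $\adj(u,v)$ has the same
value for all distinct $u\in P$ and $v\in Q$ with $uv\notin R_j$.
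\end{itemize}
Its \emph{radius-$r$ width} is the largest number of parts of $\Pp_j$ met by
$\Ball^r_{R_{j+1}}[u]$, over all $j<m$ and $u\in V$. The \emph{radius-$r$
merge-width} of $G$ is the smallest radius-$r$ width of a merge sequence for $G$.

\paragraph{Monadic dependence.}
A \emph{$c$-coloring} $G^+$ of $G$ adds $c$ unary predicates to $G$. For a
first-order formula $\varphi(x,y)$, the graph $\varphi(G^+)$ has vertex set $V$
and joins distinct $u,v$ when $G^+\models\varphi(u,v)\vee\varphi(v,u)$. A class
$\Cc$ \emph{transduces} a class $\Dd$ if, for some fixed $c$ and $\varphi$, each
member of $\Dd$ is an induced subgraph of $\varphi(G^+)$ for a $c$-coloring $G^+$
of some $G\in\Cc$. It is \emph{monadically dependent} if it does not transduce the
class of all graphs. Transductions compose by substituting formulas, so a class
transduced by a monadically dependent class is monadically dependent.

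\paragraph{Neighborhood complexity.}
A \emph{set map} is a function $F\colon V\to2^V$. We write
$F(U)=\bigcup_{u\in U}F(u)$ and $\|F\|=\max_u|F(u)|$. For a tuple
$\FF=(F_1,\ldots,F_p)$ of set maps, the \emph{trace} of a vertex $u$ on a set
$Z\subseteq V$ is
\[(F_1(u)\cap Z,\ \ldots,\ F_p(u)\cap Z).\]
The \emph{growth ratio} of $\FF$ is the least $\gamma\in\N$ such that there are at
most $\gamma|Z|$ distinct traces on every non-empty $Z\subseteq V$. We use the
following result as a black box.

\begin{theorem}[{\cite[Theorem~2]{DMMPT26}}]\label{thm:nc}
For every monadically dependent class $\Cc$ and $\delta>0$ there is a constant $K$
such that $|\{N(u)\cap Z: u\in V\}|\le K|Z|^{1+\delta}$ for all $G\in\Cc$ and all
non-empty $Z\subseteq V$. In particular, the set map $N$ has growth ratio at most
$\spoly_\Cc(n)$.
\end{theorem}

A set map $F$ is \emph{$c$-definable} in $G$ if
$F(u)=\{z: G^+\models\varphi(u,z)\}$ for all $u$, where $G^+$ is some $c$-coloring
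of $G$ and $\varphi$ is some formula of length at most $c$. If a fixed formula
defines a map from $c$-definable maps and \emph{arbitrary} vertex sets, then this
map is $\Oh_c(1)$-definable: substitute the formulas and use new colors for the
sets. The following extension of Theorem~\ref{thm:nc} is routine. A version of it
appears as \cite[Lemma~5.3]{DMPT26}, and we include a proof.

\begin{lemma}\label{lem:traces}
Let $\Cc$ be monadically dependent and $G\in\Cc$. Every tuple of at most $c$ set
maps, each $c$-definable in $G$, has growth ratio at most $\spoly_{\Cc,c}(n)$.
\end{lemma}
\begin{proof}
Fix a non-empty $Z\subseteq V$. First consider one map $F$, defined by $\varphi$.
Add $Z$ as a color, and let $H$ be the graph defined by
$x\notin Z\wedge y\in Z\wedge\varphi(x,y)$. Then $F(u)\cap Z=N_H(u)\cap Z$ for all
$u\notin Z$, and the vertices of $Z$ contribute at most $|Z|$ further traces. Up
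to renaming variables there are finitely many choices of $\varphi$. For each of
them, the resulting graphs $H$ form a class transduced by $\Cc$. So
Theorem~\ref{thm:nc} gives the bound.

Now consider a tuple $(F_1,\ldots,F_p)$, and let $W$ contain one vertex for each
trace on $Z$. Write $u\sim_i v$ if $F_i(u)\cap Z=F_i(v)\cap Z$. For
$i=1,\ldots,p$, let $Y_i$ contain one vertex from each $\sim_i$-class of
$W\setminus(Y_1\cup\dots\cup Y_{i-1})$. The sets $Y_i$ are disjoint, and by the
case of one map their union $Y\ne\emptyset$ has size at most
$\spoly_{\Cc,c}(n)\cdot|Z|$. The map
\[F^*(u)=\bigcup_{i\le p}\{y\in Y_i: u\sim_i y\}\]
is $\Oh_c(1)$-definable. For $u\in W\setminus Y$, the set $F^*(u)\cap Y_i$
consists of one vertex of the $\sim_i$-class of $u$. Hence the sets
$F^*(u)\subseteq Y$ for $u\in W\setminus Y$ are distinct. The case of one map,
applied to $F^*$ and $Y$, gives $|W\setminus Y|\le\spoly_{\Cc,c}(n)\cdot|Y|$.
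\end{proof}

\section{Two lemmas, and derivation of the main result}

We state the two lemmas and deduce Theorem~\ref{thm:main} from them. They are
proved in Sections~\ref{sec:factorization} and~\ref{sec:damping}.

\begin{definition}
A \emph{factorization} of $G$ is a tuple $\FF=(F_1,F'_1,\ldots,F_\ell,F'_\ell)$ of
set maps, one of which is $u\mapsto\{u\}$, such that
\begin{equation}\label{eq:fact}
\adj(u,v)\equiv\sum_{i=1}^{\ell}|F_i(u)\cap F'_i(v)|\pmod 2
\qquad\text{for all }u,v\in V.
\end{equation}
Its \emph{label map} is $\Lambda(u)=\bigcup_{i}\bigl(F_i(u)\cup F'_i(u)\bigr)$.
\end{definition}

\begin{lemma}[Factorization Lemma]\label{lem:factorization}
There is an algorithm that, given $G$ and $k\in\N$, computes in time
$\Oh(n^3\log n)$ a factorization of $G$ with $\Oh(\log n)$ maps. For every
monadically dependent class $\Cc$ and $\eps>0$ there is $c\in\N$ such that the
following holds. If $G\in\Cc$, $n\ge c$, and $k\ge n^\eps$, then the factorization
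has at most $c$ maps, and each of its maps $F$ is $c$-definable in $G$ and has
$\|F\|\le k$.
\end{lemma}

For a set map $\Lambda$ and $Z\subseteq V$, let $R(Z)$ be the set of pairs that
share a label outside $Z$:
\[R(Z)=\Bigl\{uv\in\tbinom V2:\ \Lambda(u)\cap\Lambda(v)\not\subseteq Z\Bigr\}.\]
Note that $Z\subseteq Z'$ implies $R(Z')\subseteq R(Z)$.

\begin{lemma}[Sparse Damping Lemma]\label{lem:damping}
There is an algorithm that, given $r\in\N$, a set map $\Lambda$, and
$A\subseteq V$, computes in time $\Oh(rn^3)$ a set $S\subseteq V$ with
$|S|\le|A|/2$. If $\Lambda$ is $c$-definable in a graph $G$ from a monadically
dependent class $\Cc$, then
\[\bigl|\Lambda\bigl(\Ball^r_{R(S)}[u]\bigr)\cap A\bigr|\ \le\
\|\Lambda\|^{2r+1}\cdot\spoly_{\Cc,c,r}(n)\qquad\text{for all }u\in V.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Lemmas~\ref{lem:factorization} and~\ref{lem:damping}]
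For each $k\in\{1,2,4,\ldots,2^{\lceil\log_2n\rceil}\}$ we do the following.
\begin{enumerate}
\item Compute a factorization $\FF$ by Lemma~\ref{lem:factorization}. Let
$\Lambda$ be its label map.
\item Put $A_0=V$. While $A_i\neq\emptyset$, let $A_{i+1}$ be the set that
Lemma~\ref{lem:damping} returns for $A_i$. This ends with $A_m=\emptyset$ for some
$m\le1+\log_2n$.
\item For $0\le j\le m$, put $Z_j=A_j\cup\dots\cup A_m$ and $R_j=R(Z_j)$. Let
$\Pp_j$ be the partition of $V$ according to the traces of $\FF$ on $Z_j$.
\end{enumerate}
Among the resulting sequences $(\Pp_j,R_j)_j$ we output one of smallest radius-$r$
width.

\smallskip\noindent\emph{Each sequence is a merge sequence.}
Since $V=Z_0\supseteq\dots\supseteq Z_m=\emptyset$, the partitions get coarser,
the sets $R_j$ grow, and $\Pp_m=\{V\}$. The parts of $\Pp_0$ are singletons
because $\FF$ contains the map $u\mapsto\{u\}$. If $u\ne v$ and $uv\notin R_j$,
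then every intersection in~\eqref{eq:fact} lies in $Z_j$. So $\adj(u,v)$ is
determined by the traces of $u$ and $v$ on $Z_j$, that is, by their parts in
$\Pp_j$.

\smallskip\noindent\emph{Width.}
Fix $\Cc$, $r$, and $0<\eps\le1$, and take $c$ from
Lemma~\ref{lem:factorization}. Let $G\in\Cc$ with $n\ge c$, and consider the run
with $n^\eps\le k<2n^\eps$. Then $\Lambda$ is $\Oh_c(1)$-definable and
$\|\Lambda\|\le2cn^\eps$. Thus the bound in Lemma~\ref{lem:damping} is at most
\[b=n^{(2r+1)\eps}\cdot\spoly_{\Cc,r,\eps}(n).\]
By Lemma~\ref{lem:traces}, $\FF$ has growth ratio
$\gamma\le\spoly_{\Cc,\eps}(n)$.

Let $j<m$, $u\in V$, and $U=\Ball^r_{R_{j+1}}[u]$. For $j\le i<m$ we have
$A_{i+1}\subseteq Z_{j+1}$, so $U\subseteq\Ball^r_{R(A_{i+1})}[u]$, and therefore
$|\Lambda(U)\cap A_i|\le b$. Summing over $i$ shows that $Y=\Lambda(U)\cap Z_j$
has at most $mb$ elements. For a vertex of $U$, the trace on $Z_j$ equals the
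trace on $Y$. Hence $U$ meets at most $\max(1,\gamma|Y|)\le\gamma mb$ parts of
$\Pp_j$.

Let $f(n)$ be the largest radius-$r$ width of the output over all $n$-vertex
graphs in $\Cc$, or $1$ if there are none. We have shown that
$f(n)\le n^{(2r+2)\eps}$ for all large $n$. Since $f$ does not depend on $\eps$,
it is subpolynomial.

\smallskip\noindent\emph{Runtime.}
For each $k$, Steps 1 and 2 take time $\Oh(rn^3\log n)$. For each $j$, time
$\Oh(n^3)$ suffices to compute $R_j$ from its definition, to find $\Pp_j$ by
sorting the traces, and to evaluate the width by a breadth-first search from every
vertex. There are $\Oh(\log n)$ values of $k$ and of $j$, so the total is
$\Oh(rn^3\log^2n)$.
\end{proof}

\section{Finding the factorization}\label{sec:factorization}

\begin{proof}[Proof of Lemma~\ref{lem:factorization}]
We build sets $V=X_0\supseteq X_1\supseteq\dots\supseteq X_L$ and stop as soon as
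$|X_L|=1$. In round $i$, consider those of the sets
\[(N(x)\sd N(y))\cap X_i,\qquad x,y\in X_i,\]
that have more than $k$ elements, and call them \emph{large}. Choose
$S_i\subseteq X_i$ meeting every large set by the usual greedy
rule~\cite{Lovasz75}: keep adding a vertex that lies in the most large sets not
yet met. To force termination on arbitrary graphs, put $S_i=\emptyset$ instead if
$i=\lceil\log_2n\rceil$.

Group the vertices of $X_i$ by their neighborhoods in $S_i$, and let $X_{i+1}$
contain one vertex from each group. Let $\pi_i\colon X_i\to X_{i+1}$ send each
vertex to the chosen vertex of its group. If $S_i=\emptyset$ then $|X_{i+1}|=1$,
so $L\le\lceil\log_2n\rceil+1$. For $u\in V$ put $u_0=u$ and
$u_{i+1}=\pi_i(u_i)$, and define
\[T_i(u)=\{u_i\}\quad(i\le L),\qquad
D_i(u)=(N(u_i)\sd N(u_{i+1}))\cap X_i\quad(i<L).\]

\smallskip\noindent\emph{The identity.}
Let $u,v\in V$ and $i<L$. Both $v_i$ and $u_{i+1}$ lie in $X_i$. Hence, modulo
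$2$,
\begin{align*}
|D_i(u)\cap T_i(v)|&\equiv\adj(u_i,v_i)+\adj(u_{i+1},v_i),\\
|T_{i+1}(u)\cap D_i(v)|&\equiv\adj(u_{i+1},v_i)+\adj(u_{i+1},v_{i+1}).
\end{align*}
Add these congruences over all $i<L$. The right-hand side telescopes to
$\adj(u,v)+\adj(u_L,v_L)$, and the last term is $0$ because $u_L=v_L$. As
$T_0(u)=\{u\}$, the pairs $(D_i,T_i)$ and $(T_{i+1},D_i)$ for $i<L$ form a
factorization with $4L$ maps.

\smallskip\noindent\emph{The number of rounds.}
Let $G\in\Cc$ and $k\ge n^\eps$, and consider a greedy round with
$S_i\neq\emptyset$. Then a large set exists, so $|X_i|>k$. By averaging, each
greedy step meets at least a $k/|X_i|$ fraction of the remaining large sets. There
are fewer than $n^2$ large sets, so
\[|S_i|\le\bigl\lceil 2\ln n\cdot|X_i|/k\bigr\rceil\le 3\ln n\cdot|X_i|/k.\]
By Theorem~\ref{thm:nc}, once $n$ is large enough in terms of $\Cc$ and $\eps$,
\[|X_{i+1}|\le\spoly_\Cc(n)\cdot|S_i|\le|X_i|/n^{\eps/2}.\]
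So for large $n$ we get $L\le\lceil2/\eps\rceil$, and the forced round is never
reached.

\smallskip\noindent\emph{Size and definability.}
The set $D_i(u)$ is disjoint from $S_i$, because $u_i$ and $u_{i+1}$ have the same
neighbors in $S_i$. It is therefore not large, so $\|D_i\|\le k$. Also
$\|T_i\|=1\le k$. Now use the sets $X_i$ and $S_i$ as $2L+1$ colors. For
$x\in X_i$, we have $\pi_i(x)=y$ exactly when
\[y\in X_{i+1}\ \wedge\ \forall s\,\bigl(s\in S_i\to(\adj(x,s)\leftrightarrow
\adj(y,s))\bigr).\]
Composing at most $L$ such formulas shows that all $T_i$ and $D_i$ are
$\Oh_\eps(1)$-definable. A sufficiently large $c$ thus has all the required
properties.

\smallskip\noindent\emph{Runtime.}
In each round we list the large sets and maintain, for each vertex, the number of
large sets that contain it and are not yet met. Each of the $\Oh(n^2)$ sets is
created and discarded once, in time $\Oh(n)$. Each of the at most $n$ greedy steps
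scans the list once. So a round takes time $\Oh(n^3)$.
\end{proof}

\section{Proof of the Sparse Damping Lemma}\label{sec:damping}

\begin{proof}[Proof of Lemma~\ref{lem:damping}]
Let $s=\lfloor|A|/(2r)\rfloor$ and $B_0(u)=\Lambda(u)\cap A$. For
$t=0,\ldots,r-1$, define in turn
\begin{align*}
C_t(z)&=\bigcup\{B_t(v):\ v\in V,\ z\in\Lambda(v)\},\\
H_t&=\text{the $s$ vertices $z$ with the largest $|C_t(z)|$, ties broken
arbitrarily},\\
B_{t+1}(u)&=B_t(u)\cup C_t(\Lambda(u)\setminus H_t).
\end{align*}
We output $S=H_0\cup\dots\cup H_{r-1}$, which has size at most $rs\le|A|/2$. Each
value of $t$ costs two products of Boolean $n\times n$ matrices, so the running
time is $\Oh(rn^3)$.

\smallskip\noindent\emph{The sets $B_t(u)$ contain all reachable labels of $A$.}
We show by induction on $t$ that
\begin{equation}\label{eq:reach}
\Lambda\bigl(\Ball^t_{R(S)}[u]\bigr)\cap A\subseteq B_t(u)
\qquad\text{for all }u\in V.
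\end{equation}
For $t=0$ this is the definition of $B_0$. Let $w\in\Ball^{t+1}_{R(S)}[u]$. If
$w=u$, then $\Lambda(w)\cap A=B_0(u)\subseteq B_{t+1}(u)$. Otherwise
$w\in\Ball^t_{R(S)}[v]$ for some $v$ with $uv\in R(S)$. Pick
$z\in\Lambda(u)\cap\Lambda(v)$ outside $S$. Then $z\notin H_t$, and so
$\Lambda(w)\cap A\subseteq B_t(v)\subseteq C_t(z)\subseteq B_{t+1}(u)$.

\smallskip\noindent\emph{The sets $B_t(u)$ are small.}
Put $\lambda=\|\Lambda\|$; we may assume that $\lambda\ge1$. With
$A,H_0,\ldots,H_{r-1}$ as additional colors, the recursion above shows that every
$B_t$ is $\Oh_{c,r}(1)$-definable. By Lemma~\ref{lem:traces}, each pair
$(\Lambda,B_t)$ has growth ratio at most some $\gamma\le\spoly_{\Cc,c,r}(n)$.

Fix $t<r$ and $z\notin H_t$, and put $Y=H_t\cup\{z\}$. Then $|Y|=s+1>|A|/(2r)$. We
count the pairs $(y,a)$ with $y\in Y$ and $a\in C_t(y)$. By the choice of $H_t$,
there are at least $|Y|\cdot|C_t(z)|$ of them. On the other hand, each such pair
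lies in a rectangle
\[(\Lambda(v)\cap Y)\times B_t(v)\qquad\text{for some }v\in V.\]
This rectangle has at most $\lambda\|B_t\|$ elements. Since $B_t(v)\subseteq A$,
it is determined by the trace of $v$ on $Y\cup A$ with respect to $(\Lambda,B_t)$.
So there are at most $\gamma|Y\cup A|\le(2r+1)\gamma|Y|$ distinct rectangles.
Comparing the two counts gives
\[|C_t(z)|\le(2r+1)\gamma\lambda\|B_t\|\qquad\text{for all }z\notin H_t.\]
The set $B_{t+1}(u)$ is the union of $B_t(u)$ and at most $\lambda$ such sets
$C_t(z)$. Hence $\|B_{t+1}\|\le4r\gamma\lambda^2\|B_t\|$. As $\|B_0\|\le\lambda$,
we obtain $\|B_r\|\le(4r\gamma)^r\lambda^{2r+1}$. Together with~\eqref{eq:reach},
this proves the lemma.
\end{proof}

\section{Conclusions}

The proof uses monadic dependence only to bound growth ratios, through
Theorem~\ref{thm:nc} and Lemma~\ref{lem:traces}. Its brevity has a price: the
defining formulas get longer as $\eps$ decreases, so we get no explicit rate of
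growth for $f$.

Apart from its main theorem, \cite{DMPT26} proves two further results that we do
not reprove. One is a variant, intended for~\cite{DMT26}, in which the parts are
neighborhood classes over nested vertex sets. The other is a polylogarithmic bound
on the width for classes all of whose transductions have linear neighborhood
complexity. We leave open whether factorizations can also give the latter bound.

\section{AI methodology}

The proof and the text were produced by Claude, an AI system. They have not been
checked by a human referee or by a proof assistant.

\end{document}
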